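\documentclass{article}

\usepackage{latexsym}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Inseparable Veech subgroups of mapping class groups}
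\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every genus at least two, there is a Teichm\"uller disk whose stabilizer is not separable in the mapping class group. In genus two this happens for every translation surface with infinitely generated Veech group. The cause is a strong approximation theorem that holds in all finite quotients, congruence or not.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The \emph{closure} of a subgroup $H<G$ is the intersection of the finite index subgroups of $G$ that contain it, and $H$ is \emph{separable} when it equals its closure. If $H$ is the stabilizer of a geometric object, separability says that the object can be told apart from each of its translates in some finite cover.

Leininger and McReynolds \cite{LM} proved that many stabilizers in the mapping class group $\Mod(S)$ have this property: those of multi-curves, of handlebodies, of Heegaard splittings, and of subvarieties of character varieties defined over number fields. They also separated the solvable subgroups. The inseparable subgroups in their paper come instead from $F_2\times F_2$ and from graph manifold groups. Reid \cite{Reid} asked whether convex cocompact subgroups are separable, and Hagen and Sisto \cite{HaSi} gave separable free examples of every finite rank (see \cite{BHMS} for a conditional result, and \cite{OpenAI} concerning its hypothesis).

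Missing from this list is the stabilizer of a Teichm\"uller disk, known as a \emph{Veech group}. Its analog in a finitely generated Kleinian group, the stabilizer of a geodesic plane, is always separable, even when it is infinitely generated (see \cite{Long} and \cite{Bergeron}). Elementary Veech groups are virtually cyclic, and so are separable by \cite{LM}. We show that the analogy fails for the two basic families of infinitely generated Veech groups.

The first family was found by McMullen \cite{Mc03} among translation surfaces $\omega$ of genus two. The orbit closure of such a surface is an eigenform locus \cite{Mc07}. By the \emph{monodromy group} of $\omega$ we mean the group of mapping classes obtained by carrying $\omega$ around loops in this locus, keeping its two zeros apart.

\begin{theorem}\label{genustwo}
Let $S$ be closed of genus two, and let $\omega$ be a translation structure on $S$ whose Veech group $V$ is infinitely generated. Then $V$ is not separable in $\Mod(S)$. Its closure contains a finite index subgroup of the monodromy group, and in particular contains $\Z^2$.
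\end{theorem}

Thus infinitely many distinct Teichm\"uller disks have the same image in every finite cover of the moduli space of genus two curves. Covering surfaces carry the failure to higher genus.

\begin{corollary}\label{allgenus}
For every closed surface $S$ of genus at least two, there is a Teichm\"uller disk whose stabilizer is not separable in $\Mod(S)$.
\end{corollary}

The second family is due to Hubert and Schmidt \cite{HS}, who obtained it by marking a point on a surface whose Veech group is a lattice.

\begin{theorem}\label{marked}
Let $(S,\omega)$ be a lattice surface with quadratic trace field, let $p\in S$ be a regular point, and suppose that the group $V$ of affine automorphisms fixing $p$ is infinitely generated. Then $V$ is not separable in $\Mod(S,p)$. Its closure contains the commutator subgroup of the point pushing group $\pi_1(S,p)$.
\end{theorem}

Both theorems come from an exact computation of a closure. Mark the zeros of $\omega$, together with $p$ in the second case, and call the marked set $P$. In the first case let $G<\Mod(S,P)$ be the monodromy group of the marked surface. In the second let $G$ consist of the classes that fix $p$ and become affine when $p$ is forgotten. Let $G_0<G$ be the stabilizer of the plane in $H^1(S,P;\R)$ spanned by the real and imaginary parts of $\omega$.

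\begin{theorem}\label{approx}
In the setting of either Theorem \ref{genustwo} or Theorem \ref{marked}, the closure of $V$ in $G$ is $G_0$.
\end{theorem}

So the action on cohomology accounts for everything that finite quotients of $G$ can detect about membership in $V$. No congruence hypothesis is placed on these quotients, and the proof uses nothing about them except their order. Our method does not decide whether lattice Veech groups are separable; see Remark \ref{limits}.

\section{Definitions and background}\label{background}

Throughout, $S$ is a closed oriented surface of genus at least two. For a finite set $P\subset S$, we write $\Mod(S,P)$ for the group of isotopy classes of orientation preserving homeomorphisms of the pair $(S,P)$.

\subsection{Veech groups}

A \emph{translation structure} on $S$ is a complex structure together with a nonzero holomorphic $1$--form $\omega$. We view periods of $\omega$ as vectors in $\R^2$. Those along closed curves are \emph{absolute}, and form a group $\La_0$. Those along arcs between zeros are \emph{relative}. The group $\SL(2;\R)$ acts on translation structures, and an orbit projects to a Teichm\"uller disk.

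The group $\Aff(\omega)$ of orientation preserving affine automorphisms injects into $\Mod(S)$, and its image is the stabilizer of this disk. We use the name Veech group for $\Aff(\omega)$ itself. The derivative maps it with finite kernel onto a discrete subgroup of $\SL(2;\R)$, so it contains no copy of $\Z^2$. The terms \emph{hyperbolic}, \emph{lattice}, \emph{limit set} and \emph{trace field} refer to derivatives. An infinitely generated Veech group is non-elementary, and therefore has a hyperbolic element.

A direction is \emph{periodic} if the surface is a union of cylinders and saddle connections in that direction. A direction without saddle connections is minimal.

\begin{theorem}[Veech; \cite{Veech}]\label{veech}
On a lattice surface, the direction of any saddle connection is periodic, and some affine automorphism with parabolic derivative preserves each closed leaf in that direction. There are finitely many $\Aff(\omega)$--orbits of maximal cylinders.
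\end{theorem}

\subsection{Trace fields}

\begin{theorem}[Kenyon--Smillie, McMullen; \cite{KS}, {\cite[\S9]{Mc03}}]\label{field}
If $A$ is the derivative of a hyperbolic element of $\Aff(\omega)$, then the trace field is $k=\Q(\tr A)$, and its degree is at most the genus. After a linear change of $\omega$, all relative periods lie in $k^2$, and $\La_0$ spans $k^2$ over $\Q$.
\end{theorem}

From here on, $\omega$ is normalized in this way and $k$ is real quadratic. We denote its ring of integers by $\cO$ and its Galois conjugation by $t\mapsto t'$. A line through the origin of $\R^2$ is a \emph{rational direction} if it is spanned by a vector of $k^2$.

\begin{lemma}\label{span}
With $A$ as above, let $\ell\in k^2$ be nonzero and not an eigenvector of $A$. Then the vectors $A^j\ell$, $j\in\Z$, span $k^2$ over $\Q$.
\end{lemma}

\begin{pf}
Their span is invariant under $A+A^{-1}=(\tr A)I$, so it is a $k$--subspace. It contains the independent vectors $\ell$ and $A\ell$.
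\end{pf}

\begin{theorem}[McMullen; \cite{Mc03}]\label{flux}
Suppose that $\Aff(\omega)$ has a hyperbolic element and that $k$ is quadratic. If a translation structure on $S$ has the same class as $\omega$ in $H^1(S;\R^2)$ and has its relative periods in $k^2$, then it has a saddle connection in every rational direction.
\end{theorem}

This combines two results of \cite{Mc03}. The Galois flux, which depends only on the class in $H^1(S;\R^2)$, vanishes in all rational directions; and a foliation with quadratic relative periods and zero flux is not minimal.

\subsection{Eigenforms of genus two}

\begin{theorem}[McMullen, Calta; \cite{Mc03,Mc07,Calta}]\label{eigen}
Let $\omega$ have genus two and infinitely generated Veech group.
\begin{itemize}
\item[(a)] The form $\omega$ has two simple zeros, its trace field is quadratic, and its limit set is the whole circle.
\item[(b)] It lies in an eigenform locus $\cE$, taken with the area fixed. This locus is invariant under $\SL(2;\R)$ and under deformations that fix the absolute periods, and these two operations sweep out a neighborhood of any point of $\cE$ with simple zeros.
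\item[(c)] Every member of $\cE$ is a lattice surface or has dense $\SL(2;\R)$--orbit in $\cE$.
\item[(d)] On every member of $\cE$, the direction of any cylinder is periodic.
\end{itemize}
Forms $\omega$ satisfying the hypothesis exist.
\end{theorem}

As for any Fuchsian group with full limit set, (a) implies that the pairs of eigendirections of hyperbolic elements are dense among all ordered pairs of directions.

\section{Closures of point stabilizers}\label{closures}

\subsection{Separability results}

The closure of $H$ in $G$ equals $\bigcap NH$, where $N$ runs over the normal subgroups of finite index. Hence a homomorphism $\rho\colon G\to G'$ carries the closure of $H$ into the closure of $\rho(H)$. We also need the following.

\begin{lemma}[Scott; \cite{Scott}]\label{scott}
If $G'<G$ has finite index, then $H<G$ is separable exactly when $H\cap G'$ is separable in $G'$.
\end{lemma}

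\subsection{Lines and strips}

Let $\La\subset k^2$ be a finitely generated $\cO$--module that spans $k^2$. Every coset of $n\La$ is dense in $\R^2$. For a rational direction $D$, the group $\La_D=\La\cap D$ has rank two and is dense in $D$, and $n\La\cap D=n\La_D$.

For the rest of this section, $\cA$ is a surface with a local homeomorphism $\dev\colon\cA\to\R^2$, and $G$ is a group acting on $\cA$ by homeomorphisms. We assume that
\[ \dev(gz)=\hol(g)\dev(z), \]
where $\hol$ is a homomorphism from $G$ to the group of affine maps of $\R^2$ that carry the set $\La$ onto itself. A point $z\in\cA$ is \emph{integral} if $\dev(z)\in\La$.

A \emph{segment}, \emph{line} or \emph{strip} in $\cA$ is a subset that $\dev$ maps homeomorphically onto, respectively, a compact segment, a full line, or the open region between two parallel lines. A strip is a union of parallel lines. By uniqueness of path lifting, a line that meets a strip and is not parallel to it meets every line of the strip. Applying this twice, we see that \emph{if two nonparallel strips meet, then every line of one meets every line of the other}.

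Say that a line $L$ with rational direction $D$ has \emph{level} $e$ if each translation of $L$ by a vector in $e\La_D$ is the restriction of an element of $G$. Call $L$ \emph{full} if it has some level $e\geq1$. The group $G$ preserves levels, and any multiple of a level is a level. If $N$ is normal of finite index in $G$, then taking powers shows that the translations of $L$ by $e[G:N]\La_D$ are restrictions of elements of $N$.

A strip is \emph{sheared} if, in some affine coordinates $(s,t)$ defined over $k$, it is horizontal and is preserved by two elements of $G$ that act on it by
\[ (s,t)\longmapsto(s+a_it+b_i,\,t),\qquad i=1,2,\qquad a_1b_2\neq a_2b_1. \]
The numbers $a_i$ and $b_i$ lie in $k$, since $\hol(G)$ preserves $k^2$.

\begin{lemma}\label{full}
In a sheared strip, the lines that contain an integral point and are not full have nowhere dense union.
\end{lemma}

\begin{pf}
The heights $t$ of integral points lie in a finitely generated subgroup of $k$, so the pairs $(t,t')$ lie in a lattice in $\R^2$. If $a_1t+b_1$ and $a_2t+b_2$ are independent over $\Q$, then they span $k$, and the line at height $t$ is full. Otherwise the vector $(a_1t+b_1,a_2t+b_2)$ is proportional to its Galois conjugate. Since $a_1b_2\neq a_2b_1$, this says that $t'=\mu(t)$ for a fixed real M\"obius transformation $\mu$. On a compact interval missing the pole of $\mu$, both $t$ and $t'$ are then bounded, which leaves finitely many heights.
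\end{pf}

\subsection{The approximation theorem}

Suppose that $\cB$ is a set of sheared strips with the following properties.
\begin{itemize}
\item[(A)] The set $\cB$ is $G$--invariant and has finitely many orbits.
\item[(B)] For each rational direction, the strips of $\cB$ in that direction have dense union. The union of all strips of $\cB$ is connected.
\item[(C)] There is an integer $d\geq1$ such that for every $B\in\cB$ and $n\geq1$ one can find a segment $\sigma$ and elements $g_1,\dots,g_r\in G$ as follows. Each $g_i\sigma$ meets $B$, each $\hol(g_i)$ is a translation, and every vector of $d\La$ is congruent modulo $n\La$ to one of the translation vectors.
\end{itemize}
Call an integral point \emph{good} if it lies on a full line of some strip of $\cB$.

\begin{theorem}\label{orbits}
Assume (A), (B) and (C). There is an integer $e\geq1$ such that, for every normal subgroup $N<G$ of finite index, any two good points $x,y$ with
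\[ \dev(x)\equiv\dev(y) \pmod{e[G:N]\La} \]
lie in the same $N$--orbit.
\end{theorem}

The levels of full lines need not be bounded, so one cannot simply travel from $x$ to $y$ along lines in two fixed directions. We pass between two lines of large level along a slanted line whose level is bounded in advance.

\medskip
\begin{pf}
For each of the finitely many orbit representatives in $\cB$ and each class in $\La/d\La$, use Lemma \ref{full} to choose a full line of the strip through a point that develops into that class. Let $e$ be a common level for these lines. Translating by $G$, we find:
\begin{itemize}
\item[($*$)] for every $B\in\cB$ and every class in $\La/d\La$, some line of $B$ of level $e$ contains a point that develops into that class.
\end{itemize}
Set $n=e[G:N]$.

\medskip
\noindent\emph{Claim.} Let $z_1,z_2$ be integral points on distinct full lines $L_1,L_2$ of one strip $B\in\cB$. If $v=\dev(z_2)-\dev(z_1)$ lies in $n\La$, then $z_2\in Nz_1$.

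\medskip
Let $D$ be the direction of $B$, and let $\lambda$ be the linear functional that vanishes on $D$ and has $\lambda(v)=1$. It maps $k^2$ to $k$. Choose a multiple $n_1$ of $n$ such that $N$ realizes all translations of $L_1$, and all translations of $L_2$, by vectors in $n_1\La_D$. Next choose a multiple $n_2$ of $n_1$ with
\[ \lambda(n_2\La)\subset n_1\cO. \]
Apply (C) to $B$ and $n_2$, obtaining $\sigma$ and $g_1,\dots,g_r$.

Because $n_1\La_D$ is dense in $D$ and $v\notin D$, the directions of the vectors in $v+n_1\La_D$ are dense among all directions. Take $w\in v+n_1\La_D$ nearly parallel to $\sigma$. By (B), there is a strip $B'\in\cB$ in the direction of $w$ passing as near as we like to an endpoint of $\sigma$. The map $\dev$ is injective on a neighborhood of $\sigma$, so by uniqueness of lifting $B'$ contains a segment close to $\sigma$. As $B$ is open, we may therefore choose $w$ and $B'$ so that every $g_iB'$ meets $B$.

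By ($*$), the strip $B'$ contains a line of level $e$ through an integral point whose development is congruent to $\dev(z_1)$ modulo $d\La$. Applying a suitable $g_i$, we get a line $K\subset g_iB'$ of level $e$, still in the direction of $w$, and a point $u\in K$ with
\[ \dev(u)\equiv\dev(z_1)\pmod{n_2\La}. \]
The strips $g_iB'$ and $B$ meet and are not parallel, so $K$ meets $L_1$ and $L_2$, say at $u_1$ and $u_2$. Since $\lambda(w)=\lambda(v)=1$, we have
\[ \dev(u_1)=\dev(u)-cw,\qquad \dev(u_2)=\dev(u_1)+w, \]
where $c=\lambda(\dev(u)-\dev(z_1))\in n_1\cO$. Now $\La$ is an $\cO$--module, so $cw\in n_1\La$. It follows that $\dev(u_1)-\dev(z_1)$ lies in $n_1\La\cap D=n_1\La_D$, and so does
\[ \dev(u_2)-\dev(z_2)=\bigl(\dev(u_1)-\dev(z_1)\bigr)+(w-v). \]
Hence $u_1\in Nz_1$ and $u_2\in Nz_2$. Finally, $w\in n\La$ and $K$ has level $e$, so $u_2\in Nu_1$. This proves the claim.

By (B), there are strips $B_0,\dots,B_q\in\cB$, with $q\geq1$, such that consecutive ones meet, $x$ lies on a full line of $B_0$, and $y$ lies on a full line of $B_q$. Points that develop into $\dev(x)+n\La$ are dense in $\cA$. By Lemma \ref{full} we can choose such a point $x_j\in B_{j-1}\cap B_j$ on full lines of both strips. We can also arrange that consecutive terms of $x,x_1,\dots,x_q,y$ lie on distinct lines of their common strip. The claim applies to each consecutive pair.
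\end{pf}

\begin{corollary}\label{closure}
Assume (A), (B) and (C), and let $x$ be a good point. Then the closure in $G$ of the stabilizer of $x$ is
\[ \{g\in G:\hol(g)\dev(x)=\dev(x)\}. \]
\end{corollary}

\begin{pf}
This group is the intersection of the stabilizers of $\dev(x)$ in the finite sets $\La/n\La$, so it contains the closure. Conversely, if $g$ belongs to it, then $gx$ is a good point with the same development as $x$. By Theorem \ref{orbits}, $gx\in Nx$ for every normal subgroup $N$ of finite index.
\end{pf}

\begin{remark}
Moving within a congruence class to a place where an elementary operation is more effective is an old idea. In the work of Mennicke \cite{Mennicke} and Bass, Milnor and Serre \cite{BMS} on the congruence subgroup problem, such a place is supplied by Dirichlet's theorem. Condition (C) plays that part here.
\end{remark}

\section{Veech groups in genus two}\label{sectiontwo}

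Let $\omega$ be as in Theorem \ref{genustwo}, and let $P$ be its pair of zeros. We apply Corollary \ref{closure} to the isoperiodic leaf through $\omega$. The geometry of these leaves is studied in \cite{Mc14}.

\subsection{The isoperiodic leaf}

Consider the space of translation structures on $S$ with zero set $P$, up to isotopy fixing $P$. Periods give it local coordinates in $H^1(S,P;\R^2)$, and it carries commuting actions of $\Mod(S,P)$ and $\SL(2;\R)$. Write $x$ for the point defined by $\omega$. Let $\cA$ be the component of $x$ in the set of structures with the same class in $H^1(S;\R^2)$. The period along a fixed arc between the two zeros is a local homeomorphism $\dev\colon\cA\to\R^2$.

Suppose that $g\in\Mod(S,P)$ and $A\in\SL(2;\R)$ are such that $Ag$ takes some point of $\cA$ into $\cA$. Then $Ag$ preserves $\cA$, and $A=A_g$ is determined by the action of $g$ on absolute periods. These classes $g$ form a group. By Theorem \ref{eigen}(b), any path of forms with simple zeros in $\cE$ can be corrected by $\SL(2;\R)$ to have constant absolute periods, so this group is the monodromy group $G$ of the introduction. We let $g\in G$ act on $\cA$ as $A_gg$. Two points of $\cA$ lie in one orbit exactly when they are affinely equivalent, and the stabilizer of $x$ is the Veech group $V$.

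A mapping class changes the relative homology class of our arc by a sign and an absolute class. So $\dev$ is equivariant for a holonomy of the form
\[ \hol(g)z=\pm A_gz+\ell_g,\qquad A_g\La_0=\La_0,\quad \ell_g\in\La_0, \]
where the sign is negative when $g$ exchanges the zeros. Choose an integer $q\geq1$ for which $\La=q^{-1}\cO\La_0$ contains $\dev(x)$. We are now in the setting of Section \ref{closures}. An element $g$ fixes $\dev(x)$ if and only if $A_ggx$ and $x$ have the same class in $H^1(S,P;\R^2)$, that is, if and only if $g\in G_0$.

By parts (b) and (c) of Theorem \ref{eigen}, \emph{every point of $\cA$ that is not a lattice surface has dense $G$--orbit}. In particular, $Gx$ is dense.

Periods identify $H_1(S;\Z)$ with $\La_0$, since both have rank four. For a hyperbolic $\psi\in V$, multiplication by its trace is the operator $\psi_*+\psi_*^{-1}$, which is self-adjoint for the intersection form. Thus $k$ acts by self-adjoint operators, and for some $\theta\in k$ the intersection form is
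\begin{equation}\label{form}
\langle\alpha,\beta\rangle=\Tr_{k/\Q}\bigl(\theta\det(\alpha,\beta)\bigr).
\end{equation}
It is preserved by the stabilizer $\SL(\La_0)$ of $\La_0$ in $\SL(2;k)$, a group commensurable with $\SL(2;\cO)$.

\subsection{Three cylinder surfaces}

Let $\alpha_1,\alpha_2$ be vectors pointing the same way, put $\alpha_3=\alpha_1+\alpha_2$, and let $v_1,v_2,v_3$ satisfy $\det(\alpha_j,v_j)>0$. For $j=1,2$ set
\[ \beta_j=v_j+v_3,\qquad E_j=\R^2/(\Z\alpha_j+\Z\beta_j). \]
Slit both tori along the vector $v_3$ and glue crosswise. The resulting surface $E_1\#_{v_3}E_2$ consists of three parallel cylinders, the $j$th having core $\alpha_j$ and crossing vector $v_j$. The classes $\alpha_1,\alpha_2,\beta_1,\beta_2$ form a symplectic basis. Every three cylinder decomposition in genus two has this form (see \cite{Calta} or \cite{Bainbridge}). Replacing each $v_j$ by $v_j+n_j\alpha_j$, with $n_j\in\Z$, changes only the marking, by a multi-twist.

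Suppose that a point of $\cA$ has such a decomposition. Keep the $\alpha_j$ and $\beta_j$ fixed and vary $v_3$, subject to the three inequalities. This sweeps out a strip in $\cA$, on which $\dev=o\pm v_3$ for some $o\in\La_0$. Let $\cB$ be the set of these strips. It is $G$--invariant, and two parallel strips of $\cB$ that meet are equal.

\begin{lemma}\label{AB}
The strips of $\cB$ are sheared and satisfy (A) and (B). Moreover, $G$ contains two commuting multi-twists that generate a copy of $\Z^2$ acting faithfully on $H_1(S;\Z)$.
\end{lemma}

\begin{pf}
Let $B,B^*\in\cB$ have data $\alpha_j,\beta_j$ and $\alpha_j^*,\beta_j^*$, and suppose that $A\in\SL(\La_0)$ takes $\alpha_j$ to $\alpha_j^*$ for $j=1,2$. Since $A$ is symplectic, the vectors $A\beta_j-\beta_j^*$ are given in terms of $\alpha_1^*,\alpha_2^*$ by a symmetric integer matrix. Equivalently, there are unique integers $n_1,n_2,n_3$ with
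\begin{equation}\label{twist}
A\beta_j=\beta_j^*+n_j\alpha_j^*+n_3\alpha_3^*,\qquad j=1,2.
\end{equation}
If a surface in $B$ has crossing vectors $v_j$, its image under $A$ is therefore isomorphic to the surface in $B^*$ with crossing vectors $Av_j-n_j\alpha_j^*$. So $B$ and $B^*$ lie in the same $G$--orbit. Only finitely many $\SL(\La_0)$--orbits of pairs $(\alpha_1,\alpha_2)$ occur (see Section \ref{appendix}), and (A) follows.

Now take $B^*=B$, made horizontal by a change of coordinates in $\SL(2;k)$, and take $A(s,t)=(s+at,t)$. The numbers $a$ for which $A\in\SL(\La_0)$ form a group of rank two. Each gives a multi-twist in $G$ that acts on $B$ by
\[ v_3\longmapsto Av_3-n_3(a)\alpha_3, \]
and $n_3(a)$ is additive in $a$. If $n_3$ vanished identically, then (\ref{twist}) would place the rank two group of vectors $A\beta_1-\beta_1$ inside $\Z\alpha_1$. So we can choose $a_1\neq0$ with $n_3(a_1)=0$, and $a_2$ with $n_3(a_2)\neq0$. The corresponding multi-twists show that $B$ is sheared. They also give the last assertion, as $a_1$ and $a_2$ are independent over $\Q$.

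For (B), fix a rational direction $D$. The points $u\in\cA$ with $\dev(u)\in k^2$ and $\dev(u)\notin\La_0+D$ are dense. On such a surface no saddle connection in direction $D$ joins the two zeros, so by Theorem \ref{flux} there is one joining a zero to itself. Its image under the hyperelliptic involution is a disjoint, isotopic saddle connection at the other zero. The two bound an annulus with no interior zeros, which is a flat cylinder by the Gauss--Bonnet formula. Theorem \ref{eigen}(d) shows that $D$ is periodic. The saddle connections in direction $D$ form two figure eights, each with a pair of pants as neighborhood, so there are three cylinders. Thus $u$ lies in a strip of $\cB$ with direction $D$.

The complement of the union of $\cB$ is a closed, $G$--invariant, proper subset of $\cA$, so its points are lattice surfaces. Each of them is fixed by a hyperbolic element, and hence develops into $k^2$. The complement is therefore countable, and does not disconnect $\cA$.
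\end{pf}

\subsection{A homoclinic point}

Condition (C) will follow from a linear instance of the inclination lemma of hyperbolic dynamics.

\begin{proposition}\label{C}
The set $\cB$ satisfies (C).
\end{proposition}

\begin{pf}
Let $E_1,E_2$ be the tori of some strip in $\cB$. The surface $E_1\#_vE_2$ is defined for all short $v\neq0$, which gives a map to $\cA$ from the universal cover of a small punctured disk. The surfaces for $v$ and $-v$ are isomorphic, by a translation of each torus that exchanges the ends of the slit. So turning $v$ through an angle $\pi$ is effected by an element $m\in G$ whose holonomy is a half turn.

Fix a short $v$, viewed as a complex number, and let $u\in\cA$ be a corresponding point. The chords from $v$ to $iv$ and from $-v$ to $iv$, slightly prolonged, give segments issuing from $u$ and from $mu$ that cross transversely at interior points. This persists when $u$ and the two directions are perturbed. As $Gx$ is dense, we may take $u\in Gx$. By Theorem \ref{eigen}(a), we may then take the two directions to be the contracting and expanding directions of a hyperbolic element $\psi$ fixing $u$. After conjugating in $G$, we have $u=x$. After squaring $\psi$, the linear part $A$ of $\hol(\psi)$ is the derivative of $\psi$ and has positive eigenvalues.

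Iterating short segments through $x$ under $\psi^{\pm1}$ produces lines $W^+$ and $W^-$ through $x$, which $\psi$ expands and contracts respectively. Let $\cX$ be the set of $g\in G$ such that $\hol(g)$ has linear part $\pm I$ and $gW^+$ meets $W^-$. Then $m\in\cX$, and $\cX$ is invariant under conjugation by $\psi$.

Let $g,h\in\cX$, and put $g^{(j)}=\psi^jg\psi^{-j}$. The line $g^{(j)}W^+$ is parallel to $W^+$, and meets $W^-$ at a point that tends to $x$ as $j\to\infty$. By uniqueness of lifting, it therefore approximates any given compact part of $W^+$. Since $h^{-1}W^-$ crosses $W^+$ transversely, it also crosses $g^{(j)}W^+$ once $j$ is large. In other words,
\begin{equation}\label{product}
h\,g^{(j)}\in\cX\quad\mbox{for all large }j.
\end{equation}

Fix $n$, and let $F$ be the finite group of affine permutations of $\La/n\La$. In (\ref{product}) take $j$ divisible by $|F|$. We find that the image of $\cX$ in $F$ is closed under products. It is thus a subgroup, and it is normalized by the image of $\psi$.

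Let $o$ be the center of the half turn $\hol(m)$. The holonomy of $(\psi m\psi^{-1})m$ is translation by
\[ \ell=2(A-I)(o-\dev(x)). \]
The points $x$, $mx$ and the crossing point of our two segments develop to the vertices of a nondegenerate triangle, and $o$ is the midpoint of the side joining the first two. The other two sides are in the eigendirections of $A$. So $o-\dev(x)$ is nonzero and is not an eigenvector, and the same is true of $\ell$. By Lemma \ref{span}, the vectors $A^j\ell$ generate a subgroup of $\La$ that contains $d\La$ for some $d$, and $d$ does not depend on $n$.

Consequently every translation of $\La/n\La$ by a vector of $d\La$ is induced by an element of $\cX$. Let $g_1,\dots,g_r$ be such elements, one for each translation. It suffices to prove (C) for a multiple of $n$, so we may assume $n\geq3$. Then each $\hol(g_i)$ has linear part $+I$.

Finally, let $B\in\cB$. The assertion of (C) is unaffected by moving $B$ in its orbit, and $Gx$ is dense, so we may assume that $x\in B$. Replace each $g_i$ by $g_i^{(j)}$, with $j$ a large multiple of $|F|$. Its image in $F$ is unchanged, and now $g_iW^+$ meets $B$. Take for $\sigma$ a long enough segment of $W^+$.
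\end{pf}

\begin{pf}[Proof of Theorem \ref{approx} in genus two]
The orbit $Gx$ is dense and consists of integral points. By Lemma \ref{full} it contains a good point, so $x$ itself is good. Now apply Corollary \ref{closure}, using Lemma \ref{AB} and Proposition \ref{C}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{genustwo}]
Let $\rho\colon G\to\Mod(S)$ forget the zeros. By Theorem \ref{approx}, the closure of $V$ in $\Mod(S)$ contains $\rho(G_0)$. We show that $\rho(G_0)$ has finite index in the monodromy group $\rho(G)$.

Consider a strip of $\cB$, made horizontal. The heights of $\beta_1$ and $\beta_2$ span $k$ over $\Q$, so they are unequal; say $\beta_1$ is lower. As $v_3$ tends to $\beta_1$, the saddle connection $v_1$ shrinks, and the surface converges to a two cylinder surface with a double zero. For $v_1$ short, the surface is obtained from this limit by breaking up the zero inside a small disk \cite{KZ}. Turning the short saddle connection through an angle $3\pi$ returns the same surface with its zeros exchanged. This gives an element $\kappa\in G$ that is supported in a disk and exchanges the zeros. Thus $\kappa\in\ker\rho$, and $\hol(\kappa)$ is the half turn about some point $o$.

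The holonomies of the two shears of a strip have no common fixed point, so $\hol(g)o\neq o$ for some $g\in G$. Then $g\kappa g^{-1}\kappa^{-1}$ lies in $\ker\rho$, and its holonomy is translation by a vector $\ell\neq0$. Choose a hyperbolic element of $V$ for which $\ell$ is not an eigenvector. Conjugating by its powers and using Lemma \ref{span}, we see that $\hol(\ker\rho)$ contains the translations by a finite index subgroup of $\La$. So $\ker\rho$ has finitely many orbits on $\La$. Since $G/G_0$ is the orbit of $\dev(x)$ in $\La$, the group $G_0\ker\rho$ has finite index in $G$, as required.

By Lemma \ref{AB}, the group $\rho(G)$ contains $\Z^2$, and hence so does $\rho(G_0)$. The Veech group does not, so it differs from its closure.
\end{pf}

\begin{pf}[Proof of Corollary \ref{allgenus}]
Let $S$ have genus $g$, and let $S\to S_0$ be an unbranched cyclic cover of degree $g-1$, where $S_0$ has genus two. Give $S_0$ a translation structure with infinitely generated Veech group $V_0$, and let $V$ be the Veech group of its pullback. Let $\Gamma<\Mod(S)$ consist of the lifts of homeomorphisms of $S_0$. By \cite{BH}, projection defines a homomorphism $\rho\colon\Gamma\to\Mod(S_0)$, and its image has finite index. The Teichm\"uller space of $S_0$ embeds equivariantly in that of $S$, carrying the one disk onto the other. Therefore $V\cap\Gamma=\rho^{-1}(V_0)$.

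If $V$ were separable, then $\rho^{-1}(V_0)$ would be an intersection of finite index subgroups of $\Gamma$, each containing $\ker\rho$. Then $V_0\cap\rho(\Gamma)$ would be separable in $\rho(\Gamma)$. By Lemma \ref{scott}, this contradicts Theorem \ref{genustwo}.
\end{pf}

\section{Stabilizers of marked points}

Now let $(S,\omega)$, $p$ and $V$ be as in Theorem \ref{marked}. Let $Z$ be the set of zeros, so that $P=Z\cup\{p\}$. Let $\cA$ be the universal cover of $S\setminus Z$, with deck group $\Pi$, and let $x\in\cA$ lie over $p$. The Birman exact sequence identifies $G$ with the group of all lifts to $\cA$ of elements of $\Aff(\omega)$. Under this identification, $\Pi$ is the point pushing subgroup and $V$ is the stabilizer of $x$.

Let $\dev\colon\cA\to\R^2$ be the developing map, given by integrating $\omega$ from a zero. By Theorem \ref{field}, the group $\hol(G)$ preserves $q^{-1}\La_1$ for every integer $q\geq1$, where $\La_1$ is the $\cO$--module generated by all absolute and relative periods between zeros. A hyperbolic element of $V$ fixes $\dev(x)$, so $\dev(x)\in k^2$. Choose $q$ so that $\La=q^{-1}\La_1$ contains $\dev(x)$.

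If $c$ is an arc from a zero to $p$, and $g\in G$ has derivative $A$, then the period of $g(c)$ is $A$ times the period of $c$, plus $\dev(x)-\dev(gx)$. So $G_0$ is again the stabilizer of $\dev(x)$.

\medskip
\begin{pf}[Proof of Theorem \ref{approx} for marked points]
Let $\cB$ consist of the components of the preimages of maximal open cylinders. Each is a strip with rational direction. It is preserved by the deck transformation along the core, and by a lift of the parabolic element in Theorem \ref{veech}. The first has $a=0$ and $b\neq0$, and the second has $a\neq0$, so the strip is sheared. Condition (A) is part of Theorem \ref{veech}.

By Theorems \ref{flux} and \ref{veech}, every rational direction is periodic, so the strips in that direction have dense union. Only finitely many points of $S$ lie outside both the horizontal and the vertical cylinders, so the union of $\cB$ is connected. This proves (B).

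For (C), choose $d$ with $d\La\subset\La_0$, and note that $\hol(\Pi)$ is the group of translations by $\La_0$. Given $n$, let $\Pi_n$ be the kernel of the resulting map $\Pi\to\La/n\La$. Then $\cA/\Pi_n$ is a closed translation surface with finitely many points removed, so it contains a dense straight ray. Given $B\in\cB$, some initial segment of the ray meets all of the finitely many $\Pi/\Pi_n$--translates of the image of $B$. If $\sigma$ is a lift of this segment, then every coset of $\Pi_n$ in $\Pi$ contains an element $g$ such that $g\sigma$ meets $B$.

It remains to see that $x$ is good. Since one of the two shears of a strip has $a=0$, the transformation $\mu$ in the proof of Lemma \ref{full} is affine. Hence only finitely many lines of a strip contain an integral point and fail to be full (compare \cite{Lehnert}). If $x$ were not good, the $\Aff(\omega)$--orbit of $p$ would lie in a finite union of horizontal closed leaves and saddle connections, and also in a finite union of vertical ones. The orbit would then be finite. So $V$ would have finite index in $\Aff(\omega)$ and be finitely generated, contrary to assumption. Corollary \ref{closure} completes the proof.
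\end{pf}

\begin{pf}[Proof of Theorem \ref{marked}]
The group $[\Pi,\Pi]$ has trivial holonomy, so it lies in $G_0$. Forgetting $Z$ maps it onto the commutator subgroup of $\pi_1(S,p)$, which therefore lies in the closure of $V$ in $\Mod(S,p)$. On the other hand, $V$ meets $\pi_1(S,p)$ trivially, because $\Aff(\omega)$ injects into $\Mod(S)$.
\end{pf}

\begin{remark}\label{limits}
The degree of $k$ is constrained from both sides in Section \ref{closures}. The group $\La_D$ is dense only if $k\neq\Q$, and two shears can make a line full only if $[k:\Q]\leq2$. Also, the orbit of a good point is dense in a line, whereas a lattice surface has a discrete orbit in its isoperiodic leaf. The argument therefore says nothing about lattice Veech groups, and we do not know whether they are separable in $\Mod(S)$.
\end{remark}

\section{Appendix: finiteness of three cylinder data}\label{appendix}

Here we verify the fact used in Lemma \ref{AB}: the pairs $(\alpha_1,\alpha_2)$ arising from strips of $\cB$ fall into finitely many $\SL(\La_0)$--orbits. This is a form of the finiteness of prototypes for eigenforms (compare \cite{Bainbridge}), and the proof is classical reduction theory.

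The group $\SL(\La_0)$ is commensurable with $\SL(2;\cO)$. It thus has finitely many orbits of rational directions, and the stabilizer of a direction acts on that direction by an infinite group of units. So we may fix the direction $D$, and make it horizontal by a change of coordinates in $\SL(2;k)$. Write $\alpha_j=(w_j,0)$, and let $h_j$ be the height of $\beta_j$. The four numbers $w_1,w_2,h_1,h_2$ have the same sign. Since the basis is symplectic, (\ref{form}) gives
\[
\begin{pmatrix} w_1&w_1'\\ w_2&w_2'\end{pmatrix}
\begin{pmatrix} \theta h_1&\theta h_2\\ \theta'h_1'&\theta'h_2'\end{pmatrix}=I.
\]
Multiplying in the other order shows that $h_1w_1'+h_2w_2'=0$. Hence $w_1'$ and $w_2'$ have opposite signs, and
\[ |w_1w_2'|+|w_1'w_2|=|w_1w_2'-w_1'w_2|. \]
The right side depends only on $D$, because $\alpha_1,\alpha_2$ is a basis of $\La_0\cap D$.

Multiplying by a unit, we may confine $|w_1|$ to a fixed compact interval in $(0,\infty)$. The norms of the nonzero elements of a finitely generated subgroup of $k$ are bounded away from zero, so $|w_1'|$ is bounded below. The last equation now bounds $w_2$ and $w_2'$, leaving finitely many values of $w_2$. For each of them it bounds $w_1'$, leaving finitely many values of $w_1$.

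\end{document}
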